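\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\Class}{\mathit{Class}}
\newcommand{\sign}{\mathit{sign}}
\newcommand{\head}[1]{\vskip0.5cm\noindent\textbf{#1}\par\nopagebreak\vskip0.2cm\nopagebreak}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
\textbf{\Large On the Turaev cobracket of loops on planar surfaces}
\end{center}

\head{Abstract}

Turaev (Ann. Sci. \'Ecole Norm. Sup. 24 (1991) 635) asked whether his cobracket vanishes only on multiples of simple classes. Chas (Topology 43 (2004) 543) gave counterexamples in positive genus, and Le Donne (arXiv:math/0510659) showed that the answer is yes in genus zero. We give a short proof of Le Donne's theorem. It rests on the fact that a geodesic loop, at its corner, turns toward the closed geodesic in its class.

\vskip0.3cm
\noindent MSC: primary 57K20, secondary 17B62.

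\vskip0.3cm
\noindent Keywords: Turaev cobracket; Planar surfaces; Closed geodesics.

\head{1. Introduction.}

Turaev [9] defined a cobracket $\Delta$ on the free abelian group spanned by the non-trivial free homotopy classes of loops on an oriented surface. Together with Goldman's bracket [7] it gives a Lie bialgebra. He observed that $\Delta$ vanishes on multiples of simple classes, and asked about the converse.

Chas [3] showed that the converse fails in positive genus. It becomes true if one refines the cobracket (Cahn [2]) or, on surfaces with boundary, applies it to the cube of the class (Chas and Krongold [6]). In genus zero no change is needed, as Le Donne [8] showed:

\begin{flushleft}
\emph{On a surface of genus zero, the multiples of simple classes are the only classes on which $\Delta$ vanishes.}
\end{flushleft}

We give a simpler proof of this theorem. The plan is Le Donne's: take an innermost simple subloop, and show that all terms of the cobracket having its class as first factor carry the same sign. In [8] this is done by removing monogons, bigons and trigons, and then classifying certain spiralling arcs by an induction with four cases. Here all of that is replaced by one geometric observation. For a geodesic, the sign of a term records on which side of an axis the subloop lifts, and one of the two sides is excluded by counting intersections with a single arc. The argument also covers subloops which lie in a simple class without being embedded; in [8] the subloops of the chosen class are treated as embedded curves.

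Broken geodesics in the universal cover are a familiar tool for studying cancellation in the Goldman bracket, see for instance [4]. For the cobracket, the closest work is that of Chas and Kabiraj [5]. They describe $\Delta$ by geodesic loops with one corner, locate the axes of these loops, and prove that cancelling terms have equal angles and lengths. Section 3 is an elementary part of the same picture. We use no result of [5] or [8].

\head{2. Loops and geodesics}

If $f$ is a curve, $f_{st}$ is its restriction to $[s,t]$. If $f$ is a loop, $\Class(f)$ is its free homotopy class. At a transversal crossing $f(s)=f(t)$, we put $\sign(s,t)=1$ if $(f'(s),f'(t))$ is a positive basis, and $\sign(s,t)=-1$ otherwise.

Let a class $\Phi$ be represented by a generic loop $\varphi$, regarded as a map on $\mathbb R$ of period $L$. Then
\begin{equation}
\Delta(\Phi)=\sum \sign(u,v)\ \Class(\varphi_{uv})\otimes \Class(\varphi_{v,u+L}),
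\end{equation}
where the sum is over the pairs with $0\le u<L$, $u<v<u+L$ and $\varphi(u)=\varphi(v)$. Terms with a trivial factor are omitted. The result does not depend on $\varphi$ [9].

Until Section 5, $\Sigma$ is the sphere $S^2$ with finitely many punctures, at least three. A \emph{disc} is a closed disc in $S^2$, and may contain punctures. We give $\Sigma$ a complete hyperbolic metric in which all ends are funnels, with universal cover $\mathbb H$. Each deck transformation $g\ne1$ is then a translation along an \emph{axis}, which is the only line preserved by $g$. We direct the axis as $g$ moves it.

We use two standard facts (for the first, see [1, \S1.6]).

\begin{itemize}
\item[(a)] A non-trivial class contains exactly one closed geodesic, and this geodesic is covered by the axis of a corresponding deck transformation. If the class is simple, so is the geodesic.
\item[(b)] A closed, connected, locally convex subset of $\mathbb H$ is convex. In particular, so is the set of points within a given distance of a line.
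\end{itemize}

\head{3. Subloops and corners}

Let $\gamma:\mathbb R\to\Sigma$ be a closed geodesic of unit speed and least period $\ell$, and suppose that it is \emph{not simple}.

A \emph{subloop} is an arc $\gamma_{st}$ with $s<t$ and $\gamma(s)=\gamma(t)$. It is non-trivial, since it lifts to a segment with distinct ends. It is \emph{simple} if $\gamma$ is injective on $[s,t)$. Every subloop contains a simple one, namely any shortest subloop in it.

If $t-s$ is a multiple of $\ell$, then $\gamma_{st}$ is a non-simple closed geodesic. Otherwise $\gamma'(s)$ and $\gamma'(t)$ are transversal, and $\gamma_{st}$ has a \emph{corner}, where it arrives along $\gamma'(t)$ and leaves along $\gamma'(s)$. It turns right there if $\sign(s,t)=1$, and left if $\sign(s,t)=-1$. A simple subloop has length less than $\ell$, so it has a corner. Up to shifts by $\ell$, there are only finitely many simple subloops.

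Lift a subloop $\beta$ with a corner to a segment $[p,gp]$, where $g$ is a deck transformation with axis $A$. The translates $g^n[p,gp]$ form a broken line which turns at each vertex as $\beta$ does; in particular $p\notin A$. The vertices lie on a curve equidistant from $A$, and by (b) the edges lie between this curve and $A$. So the broken line turns toward $A$:
\begin{equation}
\text{\emph{$\beta$ turns right if and only if $p$ lies to the left of $A$.}}
\end{equation}

\head{4. Discs without subloops}

\head{Lemma 1.}

\emph{Some simple subloop $\alpha$ of $\gamma$ is freely homotopic to a simple closed geodesic $\psi$ which bounds a disc $D$ containing no subloop of $\gamma$.}

\vskip0.3cm
\noindent\textbf{Proof.}
Each simple subloop bounds two discs. Among all these discs choose one, $T$, which is minimal under inclusion, and let $\alpha=\gamma_{ab}$ bound it. A simple subloop lying in $T$ bounds a disc inside $T$, so
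\begin{equation}
\text{every simple subloop lying in $T$ has image $\partial T$.}
\end{equation}

The angle of $T$ at its corner is less than $\pi$. Otherwise $\gamma$ enters the interior of $T$ just after time $b$. Let $t>b$ be the first time it returns to $\partial T$, say $\gamma(t)=\gamma(s)$ with $a<s\le b$. Then $\gamma_{st}$ lies in $T$. Since $\gamma$ is injective on $[s,b]$, a simple subloop of $\gamma_{st}$ must pass through the interior of $T$, contrary to (3).

Hence, by (b), the components of the preimage of $T$ in $\mathbb H$ are convex. One of them contains the broken line through the points $g^np$ which covers $\alpha$. It therefore contains the segments $[g^{-n}p,g^np]$ and their limit, the axis of $g$. So the closed geodesic $\psi$ in the class of $\alpha$ lies in $T$. By (a) it is simple, and it bounds a disc $D\subset T$.

If $D$ contained a subloop, it would contain a simple one, and so $\partial T\subset D$ by (3). As $D\subset T$, this forces $\partial T\subset\psi$, which is impossible because $\partial T$ has a corner. $\diamond$

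\head{Lemma 2.}

\emph{Let $\psi$ be a simple closed geodesic and $D$ the disc on its left. If a subloop $\beta$ is freely homotopic to $\psi$ and turns right at its corner, then $D$ contains a subloop of $\gamma$.}

\vskip0.3cm
\noindent\textbf{Proof.}
Lift $\beta$ to $[p,gp]$. The axis $A$ of $g$ is a lift of $\psi$, and by (2) the point $p$ lies to its left. The lifts of $\psi$ are disjoint lines which cut $\mathbb H$ into convex pieces. Let $X$ be the closed piece bordering $A$ on the left. It is invariant under $g$ and projects into $D$. Its complement is a union of open half-planes with disjoint closures.

If $p\in X$, then $[p,gp]\subset X$, and $\beta$ itself lies in $D$.

Otherwise $p$ lies in one of these half-planes, $H$, with $\partial H\neq A$. Then $gH\ne H$, so $[p,gp]$ crosses $X$ in a segment $[x,y]$ with $x\in\partial H$ and $y\in g\,\partial H$ (see fig.~1). This segment projects to a subarc $\sigma$ of $\beta$ which runs through the interior of $D$ from $\psi$ to $\psi$. It is enough to show that $\sigma$ is not embedded.

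\begin{center}
\begin{tikzpicture}
\draw[dashed] (-1.6,2.6)--(6.6,2.6);
\draw[->] (-1.6,0)--(6.6,0) node[right]{$A$};
\draw[fill=gray!20] (-1.2,2.6) arc (180:360:1.2);
\draw[fill=gray!20] (3.8,2.6) arc (180:360:1.2);
\draw (0,2.2) parabola bend (2.5,0.7) (5,2.2);
\draw[very thick] (0.604,1.563) parabola bend (2.5,0.7) (4.396,1.563);
\draw[very thick] (4.396,1.563) arc (239.8:300.2:1.2);
\fill (0,2.2) circle (2pt) node[left]{$p$};
\fill (5,2.2) circle (2pt) node[right]{$gp$};
\fill (0.604,1.563) circle (2pt) node[below=2pt]{$x$};
\fill (4.396,1.563) circle (2pt) node[below=2pt]{$y$};
\fill (5.604,1.563) circle (2pt) node[below right]{$gx$};
\node at (0,2.9) {$H$};
\node at (5,2.9) {$gH$};
\node at (2.5,1.7) {$X$};
\end{tikzpicture}

\textbf{Figure 1}
\end{center}

Suppose it is embedded. Then it splits $D$ into two discs. Each contains a puncture, for otherwise $\sigma$ could be pushed into $\psi$ with its ends fixed, and $x$ and $y$ would lie on the same lift of $\psi$. Join two punctures on opposite sides of $\sigma$ by an arc $c$ in the interior of $D$ which crosses $\sigma$ once and avoids the other punctures.

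The path from $x$ to $y$, continued along $g\,\partial H$ to $gx$, projects to a loop freely homotopic to $\psi$. This loop consists of $\sigma$ and a path in $\psi$, so its algebraic intersection number with $c$ is $\pm1$. But $\psi$ is disjoint from $c$, a contradiction. $\diamond$

\head{5. The main result}

\head{Theorem (Le Donne)}

\emph{Let $\Phi$ be a free homotopy class of loops on an oriented surface $\Sigma$ of genus zero. If $\Delta(\Phi)=0$, then $\Phi$ is a multiple of a simple class.}

\vskip0.3cm
\noindent\textbf{Proof.}
The equality $\Delta(\Phi)=0$ involves one loop and finitely many homotopies, so it already holds in the interior of a compact connected subsurface. We may thus assume that $\Sigma$ is a sphere with finitely many punctures. With at most two punctures every class is a multiple of a simple class, so we assume that there are at least three.

Suppose that $\Phi$ is not a multiple of a simple class. By (a), $\Phi=\Class(\gamma_{0L})$, where $\gamma$ is as in Section 3 and $L$ is a positive multiple of $\ell$. Take $\alpha$, $\psi$ and $D$ from Lemma 1, and put $\Psi=\Class(\psi)$. Reversing the orientation of $\Sigma$ only changes the sign of $\Delta$, so we may assume that $D$ lies to the left of $\psi$.

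Every subloop $\gamma_{st}$ of class $\Psi$ has a corner, since by (a) the class $\Psi$ contains no non-simple closed geodesic. By Lemma 2 it turns left, that is, $\sign(s,t)=-1$.

Now compute (1) with a generic $\varphi$ of period $L$ which is sufficiently $C^1$-close to $\gamma$. By compactness, each pair $(u,v)$ in (1) is close to a pair $(s,t)$ with $s<t<s+L$ and $\gamma(s)=\gamma(t)$. The two factors of its term are then the classes of $\gamma_{st}$ and $\gamma_{t,s+L}$, and neither is trivial. If the first factor is $\Psi$, the crossing $(s,t)$ is transversal, so $\sign(u,v)=\sign(s,t)=-1$. There is at least one such term, because the transversal crossing at the corner of $\alpha$ persists in $\varphi$.

So terms with first factor $\Psi$ occur in (1), and all of them have sign $-1$. They cannot cancel, and $\Delta(\Phi)\ne0$. $\diamond$

\head{References}

\noindent [1] Buser, Peter, Geometry and Spectra of Compact Riemann Surfaces, Progress in Mathematics 106, Birkh\"auser, Boston, 1992.

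\noindent [2] Cahn, Patricia, A generalization of the Turaev cobracket and the minimal self-intersection number of a curve on a surface, New York J. Math. 19 (2013), 253--283.

\noindent [3] Chas, Moira, Combinatorial Lie bialgebras of curves on surfaces, Topology 43 (2004), 543--568.

\noindent [4] Chas, Moira and Gadgil, Siddhartha, The extended Goldman bracket determines intersection numbers for surfaces and orbifolds, Algebr. Geom. Topol. 16 (2016), 2813--2838.

\noindent [5] Chas, Moira and Kabiraj, Arpan, Turaev cobracket, synthetic geometry and applications, arXiv:2610.17235 (2026).

\noindent [6] Chas, Moira and Krongold, Fabiana, Algebraic characterization of simple closed curves via Turaev's cobracket, J. Topol. 9 (2016), 91--104.

\noindent [7] Goldman, William M., Invariant functions on Lie groups and Hamiltonian flows of surface group representations, Invent. Math. 85 (1986), 263--302.

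\noindent [8] Le Donne, Attilio, On Lie bialgebras of loops on orientable surfaces, J. Knot Theory Ramifications 17 (2008); arXiv:math/0510659.

\noindent [9] Turaev, Vladimir G., Skein quantization of Poisson algebras of loops on surfaces, Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\end{document}
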